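# Interference Neutralization and the Capacity of Ad Hoc Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment gives each user of a fully connected network half a degree of freedom, and relaying cannot improve on this. Degrees of freedom do not determine capacity when the network grows, however. For $n$ nodes of fixed power, the best known bounds on throughput are of order $n$ and $n\log n$. We close this gap for ergodic fading with causal channel knowledge at all nodes, and answer four questions. First, the $K$ user Rayleigh interference channel with total power $\rho$, whose nodes may cooperate over the same noisy medium, has sum capacity $\frac K2\log(1+\rho)$ to within $5$ bits per user, for every $K\ge2$ and every $\rho$. Second, a full duplex ad hoc network of $n$ nodes with power $P$ each and Rayleigh links of comparable strength has throughput $(1+o(1))\frac n2\log(nP)$ as $nP\to\infty$, for every pairing of sources with destinations. Third, we find the unicast and multicast capacity region of dense networks with path loss to within a constant factor. In particular, the dense network of Özgür, Lévêque and Tse has throughput $\Theta(n\log n)$ when the channels are known to all nodes. Fourth, we find the throughput of regular extended networks to within a constant factor for every path loss exponent $\alpha\ge2$ other than $3$. The main tool is a matching of channel states under which a linear number of relays cancel the interference and keep the array gain.

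## I. Introduction

The capacity of ad hoc networks has been approached through two limits. In the first, the network is fixed and the signal to noise ratio (SNR) grows. Cadambe and Jafar [1] showed that $K$ interfering users have $K/2$ degrees of freedom, half as many as a $K\times K$ MIMO link. Cooperation over noisy links, relays and feedback leave this number unchanged [2], [3]. The authors of [1] also asked whether the sum capacity at total power $\rho$ is $\frac K2\log(1+\rho)+\mathcal O(1)$. For fading with uniform phases and fixed $K$, ergodic alignment [4] gives such a formula. But its rate is $\frac K2\log(1+\rho/K)+\mathcal O(K)$. At a fixed power per user this is a vanishing fraction of the MIMO capacity $K\log(1+\rho)+\mathcal O(K)$.

In the second limit, the power is fixed and the number of nodes $n$ grows. Multihop routing achieves throughput of order $\sqrt n$ [5], [6]. For dense networks, Özgür, Lévêque and Tse [7] achieved $n^{1-\epsilon}$ by hierarchical cooperation and proved the outerbound $\mathcal O(n\log n)$. The optimized hierarchy remains sublinear [8]. With channel knowledge at the transmitters, alignment achieves order $n$ [4], [9], and Niesen [10] used it to find the capacity region within a factor $\mathcal O(\log n)$. For extended networks the scaling exponents are known [7], [11], but outside the multihop regime the bounds differ by factors that grow with $n$.

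Both approaches leave open the role of the *array gain*. A receiver that only aligns interference collects the energy arriving at one antenna, while a MIMO receiver collects it from all antennas. At fixed power per node the difference is $\log n$ bits per stream. Degrees of freedom and scaling exponents both ignore this term, yet it would be the leading term of the capacity if distributed nodes could obtain it. We therefore ask:

**Question 1:** *Can $K$ interfering users, cooperating only over the air, achieve half the MIMO capacity to within a gap per user that depends on neither $K$ nor the SNR?*

**Question 2:** *What is the capacity, including its leading constant, when every node is both a source and a destination and the links are unequal?*

**Question 3:** *What is the capacity region of a dense network with arbitrary placement and traffic?*

**Question 4:** *What is the exact order of the throughput of an extended network?*

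Relays can collect the array gain, provided that the interference they forward cancels. Known ways of arranging this are costly. Zero forcing with scalar relay gains takes about $K^2$ relays [12], and the matched filter scheme of [13] takes about $K^3$. Aligned network diagonalization [14] needs only $K$ relays, but its guarantee is for infinite SNR.

The closest earlier work is that of Jeon, Chung and Jafar [15]. They match channel states through their singular value decompositions so that the product is a multiple of the identity, using a number of hops that grows with $K$. Jeon, Wang and Gastpar [16] obtain a constant gap with two hops and two users. In a fully connected network each hop costs a time slot, so we need two hops and $\mathcal O(K)$ relays for all $K$.

### A. Overview of Results

Theorem 1 answers the first question affirmatively, with a gap of $5$ bits per user. Thus cooperation, which adds no degrees of freedom, raises the sum capacity at fixed power per user from $\Theta(K)$ to $\frac K2\log K+\mathcal O(K)$. The key is Lemma 2: a Gaussian $2K\times K$ matrix has a left inverse which, up to scale, is again a Gaussian matrix.

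Theorem 2 answers the second question. Each of $n$ nodes of power $P$ can send $(1+o(1))\frac12\log(nP)$ bits per channel use, and no strategy does better. There are no spare relays in this setting, so we introduce a second method, which reshapes singular values and link strengths at a small cost in rate.

Theorems 3 and 4 answer the last two questions within constant factors. They remove the factor $\log n$ from the result of [10] and, for regular placements, the factors $n^\epsilon$ from the laws of [7], [11]. The schemes for these two theorems work with half duplex nodes and use no hierarchy. Unlike hierarchical cooperation, they use channel knowledge at the transmitters.

## II. System Model

There are $n$ single antenna nodes. At time $t$, node $v$ observes
$$Y_v(t)=\sum_u H_{vu}(t)X_u(t)+Z_v(t).$$
The noise terms are i.i.d. $\mathcal{CN}(0,1)$. The coefficients are independent over ordered pairs of nodes and over time. Under *Rayleigh fading*, $H_{vu}(t)\sim\mathcal{CN}(0,g_{vu})$. Under *phase fading*, the model of [7], $H_{vu}(t)$ has modulus $\sqrt{g_{vu}}$ and uniform phase. We call $g_{vu}$ the gain. A node knows its own input, so $g_{vv}$ is immaterial and we choose it as convenient.

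At time $t$ all nodes know $H(1),\dots,H(t)$, and they share common randomness. The input $X_v(t)$ is any function of these, of the messages of $v$, and of the past outputs of $v$. Thus all forms of relaying and feedback are allowed. Each node has average power at most $P$, except in Theorem 1, where the total is at most $\rho$. Messages are independent, and achievable rates are defined by vanishing error probability.

A *flow* is a message with one source and one destination. A *pairing* is a permutation $\pi$ without fixed points, with a flow from each $u$ to $\pi(u)$. We write $R^\star(\pi)$ for the largest common rate of these flows and $T(\pi)=nR^\star(\pi)$ for the throughput.

Logarithms are to base $2$, and $\|\cdot\|$ is the operator norm. The letters $c,C$ denote positive constants that may change between lines. They are absolute except in statements about path loss, where they may depend on $\alpha$.

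### A. Two Standard Estimates

In converse proofs we condition on $\mathcal H$, the whole channel sequence together with the common randomness. Suppose $Y=AX+Z$ has at most $N$ components, $A$ is determined by $\mathcal H$, and $Z$ is independent white Gaussian noise of variance $\nu$. Put $Q=\mathbb E[\|X\|^2\mid\mathcal H]$. The Gaussian maximum entropy bound gives
$$h(Y\mid\mathcal H)-h(Z)\le N\,\mathbb E\log\Big(1+\frac{\|A\|^2Q}{N\nu}\Big).\tag{1}$$

Call a matrix *standard* if its entries are i.i.d. $\mathcal{CN}(0,1)$. The following classical facts are proved in Appendix A.

**Lemma 1.** *Let $F$ be a standard $p\times m$ matrix with $p\ge m$, and let $\lambda$ be the least eigenvalue of $F^*F$.*

1. $\displaystyle \Pr(\lambda\le x)\le\Big(\frac{e^2(p+m)x}{2(p-m+1)^2}\Big)^{p-m+1}$. *If $p=2m$, then $\mathbb E\log\lambda\ge\log(m/12)$.*
2. $\mathbb E\|F\|^2\le2(\sqrt p+\sqrt m)^2+2$.
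3. *If an $m\times m$ matrix $A$ has independent Rayleigh entries of variance at least $1$, then $\mathbb E\log|\det A|^2\ge m\log(m/e)$.*

## III. Interference Neutralization through Channel Design

Suppose for the moment that we may choose the dependence between the channels in different slots, as long as each slot keeps its distribution. We show what this freedom achieves, and then that ergodic fading provides it.

### A. Neutralization by Choice of the Second Hop

**Lemma 2.** *There are a standard $2m\times m$ matrix $F$ and a standard $m\times2m$ matrix $G$, on one probability space, such that*
$$GF=\lambda I_m,$$
*where $\lambda$ is the least eigenvalue of $F^*F$. Their joint law is unchanged when the columns of $F$ and the rows of $G$ are permuted in the same way.*

*Proof.* Let $W$ be distributed as $F^*F$, and let $U$ be an independent Haar unitary matrix of size $2m$. The matrix $B=\lambda W^{-1}$ satisfies $0\prec B\preceq I$. Define
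$$F=U\begin{bmatrix}I\\0\end{bmatrix}W^{1/2},\qquad G^*=U\begin{bmatrix}B\\(I-B^2)^{1/2}\end{bmatrix}W^{1/2}.$$
Both middle factors have orthonormal columns. Given $W$, the product of $U$ with either one is a uniformly distributed isometry. A standard matrix is invariant under left multiplication by unitary matrices, so its polar decomposition has exactly this form. Hence $F$ and $G^*$ are standard, and
$$GF=W^{1/2}BW^{1/2}=\lambda I.$$
A permutation $\Pi$ acts by replacing $(U,W)$ with $(U\operatorname{diag}(\Pi,\Pi),\Pi^*W\Pi)$, which has the same law. ∎

### B. Realizing the Choice on a Fading Channel

A *block scheme* consists of a random element $\omega$, matrices $H_1(\omega),\dots,H_L(\omega)$, and linear operations at the nodes. Each $H_l(\omega)$ must have the law of $H(t)$, but their joint law is arbitrary. Sources hold independent $\mathcal{CN}(0,1)$ symbols. In step $l$ the channel is $H_l(\omega)$, and each node sends a linear combination of its symbols and earlier observations. Destinations then form linear estimates. All coefficients may depend on $\omega$.

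If a symbol is estimated with mean square error $D(\omega)$, it contributes
$$\frac1L\,\mathbb E\log^+\frac1{D(\omega)}$$
to the rate of its flow. Power is averaged over $\omega$ and the $L$ steps.

**Lemma 3.** *The rates of a block scheme are achievable on the fading network under any power constraint strictly larger than the power of the scheme.*

This is the state matching principle of [4], [15]. We prove the form we need in Appendix B. All our lower bounds are continuous in the power, so the word "strictly" has no effect on them.

## IV. The Capacity of the $K$ User Interference Channel with Cooperation

Consider $2K$ nodes forming $K$ source–destination pairs, with Rayleigh fading, unit gains and total power $\rho$. Let $C_\Sigma(K,\rho)$ be the sum capacity.

**Theorem 1.** *For every $K\ge2$ and $\rho\ge0$,*
$$\Big|C_\Sigma(K,\rho)-\frac K2\log(1+\rho)\Big|\le5K.$$
*The lower bound is achieved with equal rates.*

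### A. Achievability Proof for Theorem 1

We may assume $\rho\ge3$, since otherwise the lower bound is negative. Take $F,G$ from Lemma 2 with $m=K$. We use a block scheme with two steps. In the first, $F$ is the channel from the sources to all $2K$ nodes. In the second, $G$ is the channel from all nodes to the destinations. The remaining entries are drawn independently.

The sources send $\sqrt{\rho/K}\,x$, and the nodes observe $y=\sqrt{\rho/K}\,Fx+z$. Every node then forwards its observation multiplied by $b$, where $b^2=\rho/(2K(1+\rho))$. Each step has average total power $\rho$. The destinations receive
$$b\sqrt{\rho/K}\,\lambda x+bGz+z',$$
which contains no interference. With $G_k$ the $k$th row of $G$, destination $k$ has mean square error
$$D_k=\frac{K(\|G_k\|^2+b^{-2})}{\rho\lambda^2}.$$
Since $\mathbb E\|G_k\|^2=2K$, Lemma 1 and Jensen's inequality give
$$\mathbb E\log\frac1{D_k}\ge\log\frac{\rho}{144(4+2/\rho)}\ge\log(1+\rho)-10.$$
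By Lemma 3, each user achieves $\frac12\log(1+\rho)-5$. ∎

### B. Converse for Theorem 1

We use the genie argument of [3]. Applied to two users it loses a term of order $\log n$. We apply it to two large groups, so that the loss per user is bounded.

**Lemma 4.** *Consider $n$ nodes with total power $\rho$ and Rayleigh gains in $[1,\Gamma]$. Any $2a$ flows with $4a$ distinct endpoints have total rate at most*
$$a\Big[\log(1+\rho)+\log\Big(1+2\Gamma\big(1+\sqrt{n/a}\big)^2+2\Gamma\Big)+\log\frac{e\Gamma(n-a)}a\Big].$$

*Proof.* Divide the flows into sets $A$ and $B$ of size $a$, with messages $W_A,W_B$. Let $W_0$ denote all other messages. Let $S$ be the sources of $A$, let $D$ be the destinations of $B$, and let $O$ be the remaining nodes. Define
$$M(t)=H_{OS}(t)H_{DS}(t)^{-1},\qquad V(t)=Z_O(t)-M(t)Z_D(t).$$

We claim that the sequences $Y_D,V$, together with $W_B,W_0,\mathcal H$, determine $Y_O$. Suppose $Y_O$ is known before time $t$. Then the inputs of $D\cup O$ at time $t$ are known. Subtracting their contribution from $Y_D(t)$ leaves $H_{DS}X_S+Z_D$. Multiplying by $M$ and adding $V$ gives $H_{OS}X_S+Z_O$. Adding back the known inputs gives $Y_O(t)$, which proves the claim by induction.

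Given $W_0$ and $\mathcal H$, the message $W_B$ is decodable from $Y_D$, and $W_A$ is decodable from $Y_O$. For codes of length $\tau$, Fano's inequality therefore gives
$$\tau(R_A+R_B)\le h(Y_D,V\mid W_0,\mathcal H)-h(Y_D,V\mid W_A,W_B,W_0,\mathcal H)+o(\tau).$$
Expand the second entropy over time and condition each term on all earlier noise. This determines the current inputs, so each term is at least
$$h(Z_D(t),V(t)\mid\mathcal H)=h(Z_D(t))+h(Z_O(t)).$$
Bounding the first entropy by the sum of its marginal entropies, we obtain
$$R_A+R_B\le\frac1\tau\sum_t\big[h(Y_D(t)\mid\mathcal H)-h(Z_D(t))\big]+\mathbb E\log\det(I+MM^*)+o(1).$$

Let $H_D$ be the $a\times n$ matrix of channels into $D$. By (1), the inequality $1+xy\le(1+x)(1+y)$ and Jensen's inequality, the first term is at most
$$a\log(1+\rho)+a\log\big(1+\mathbb E\|H_D\|^2/a\big).$$
Adding independent Gaussian entries to bring all variances to $\Gamma$ can only increase $\mathbb E\|H_D\|^2$, by convexity. Thus Lemma 1 gives $\mathbb E\|H_D\|^2\le2\Gamma(\sqrt a+\sqrt n)^2+2\Gamma$.

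For the second term,
$$\det(I+MM^*)=\frac{\det(H_{DS}^*H_{DS}+H_{OS}^*H_{OS})}{|\det H_{DS}|^2}.$$
The numerator has expected logarithm at most $a\log(\Gamma(n-a))$, by the inequalities of Hadamard and Jensen. That of the denominator is at least $a\log(a/e)$, by Lemma 1. ∎

For Theorem 1, take $\Gamma=1$ and $a=\lfloor K/2\rfloor$, so that $n\le6a$. The last two logarithms in Lemma 4 sum to at most $\log27+\log(5e)<9$. Averaging over all choices of $2a$ users gives
$$C_\Sigma\le\frac K2\big(\log(1+\rho)+9\big).$$
This completes the proof of Theorem 1. ∎

Cooperation is necessary for this result. Without it, revealing all but two messages reduces the channel to the case $K=2$. Averaging over pairs then bounds the sum rate by $\frac K2\log(1+2\rho/K)+5K$.

## V. The Capacity of Fully Connected Ad Hoc Networks

Now every node is a source and a destination, and the gains are unequal.

**Theorem 2.** *Consider $n\ge4$ nodes of power $P$ with Rayleigh gains in $[1,\Gamma]$. Suppose $\Lambda=\log(nP)\ge4$. For every pairing $\pi$,*
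$$\frac\Lambda2-C\sqrt{\Lambda\log(\Gamma\Lambda)}\ \le\ R^\star(\pi)\ \le\ \frac\Lambda2+\log\Gamma+5.$$
*Hence $T(\pi)=(1+o(1))\frac n2\log(nP)$ whenever $nP\to\infty$ and $\log\Gamma=o(\log(nP))$.*

With $n$ fixed and $P\to\infty$, this recovers half a degree of freedom per user. With $P$ fixed, it gives throughput $(\frac12+o(1))n\log n$ for any placement in a fixed area under a bounded path loss law such as $(1+\text{distance})^{-\alpha}$.

For the converse, a cycle of $\pi$ of length $j$ contains $\lfloor j/2\rfloor\ge j/3$ flows with distinct endpoints. So there are $k\ge\max(2,n/3)$ such flows in all. Apply Lemma 4 with $a=\lfloor k/2\rfloor\ge n/9$ and $\rho=nP$. It gives
$$2R^\star\le\log(1+nP)+\log(35\Gamma)+\log(8e\Gamma)\le\Lambda+2\log\Gamma+10.$$

### A. Reshaping a Channel

Matched phases can make a fading channel act as a channel with delays, as in computation alignment [17]. We add a cyclic prefix and an exponential window, which convert a delay into an attenuation.

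**Lemma 5.** *Let $A(z)=\sum_{j=0}^JA_jz^j$ be a matrix polynomial, let $q\ge1$ be an integer, and let $0<r\le1$. Suppose we have $(q+1)J$ slots with channels $A(z)$, where $z$ ranges over the $(q+1)J$th roots of unity. By linear operations on their own signals, the nodes can create $qJ$ slots with channels $A(rz)$, where $z$ ranges over the $qJ$th roots of unity. The new noise is white with variance $r^{-2qJ}$. Each node spends at most twice the energy of its inputs to the new slots.*

*Proof.* Put $N=qJ$ and $M=N+J$. A unitary Fourier transform at each node turns the given slots into the cyclic channel
$$y(i)=\sum_jA_jx(i-j\bmod M)+z(i).$$
To send $u(0),\dots,u(N-1)$, set $x(i)=r^{M-i}u(i\bmod N)$ for $0\le i<M$. This at most doubles the energy. For $J\le i<M$,
$$r^{i-M}y(i)=\sum_jr^jA_j\,u(i-j\bmod N)+r^{i-M}z(i).$$
These indices cover each residue modulo $N$ once. The noise variance is at most $r^{-2N}$, and the receivers add independent noise to make it equal to this value. A Fourier transform of length $N$ gives the stated slots. ∎

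### B. Achievability Proof for Theorem 2

Put $\epsilon=1/\Lambda$. Let $q\ge1$ be an integer, to be chosen at the end.

*Step 1: Unit gains.* Suppose all gains are $1$ and the power is $P_1$. We serve $m=n-\lfloor\epsilon n\rfloor$ flows at a time, with all $n$ nodes as relays. By time sharing, each flow is served at least a fraction $1-\epsilon$ of the time.

Write a standard $n\times m$ matrix as $U\operatorname{diag}(\sigma_k)V^*$. Here $U$ is a uniform isometry, $V$ is Haar unitary, and $U,V,(\sigma_k)$ are independent. Put
$$s^2=\epsilon^3n/e^2,\qquad\Gamma_1=10e^2/\epsilon^4.$$
By Lemma 1 and Markov's inequality, with probability at least $1-2\epsilon$,
$$s^2\le\sigma_k^2\le10n/\epsilon=\Gamma_1s^2\quad\text{for all }k.$$
Otherwise the nodes stay silent, and we set all $j_k=0$ below.

Take $J$ large and define $r$ by $r^{2J}=1/\Gamma_1$. Choose integers $0\le j_k\le J$, depending only on the singular values, such that $rs\le\sigma_kr^{j_k}\le s$. Set
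$$F(z)=U\operatorname{diag}(\sigma_kz^{j_k})V^*,\qquad G(z)=V\operatorname{diag}(\sigma_kz^{j_k})U^*.$$
For each fixed $z$ with $|z|=1$, both matrices are standard, because the phases can be absorbed into $U$. They may therefore be used as the two hops of a block scheme.

Apply Lemma 5 to each hop. After normalizing the noise, the new slots have power $p=P_1/(2\Gamma_1^q)$ per node. Pair the first hop slot $\tilde F=F(rz)$ with the second hop slot $G(r\bar z)=\tilde F^*$. All singular values of $\tilde F$ lie in $[rs,s]$.

The sources send $\sqrt p\,x$. Each relay forwards its observation multiplied by $b$, where $b^2=p/(1+ps^2)$. After division by $b\sqrt p\,s^2$, the destinations hold
$$\frac{\tilde F^*\tilde F}{s^2}\,x+\frac{\tilde F^*z_1}{\sqrt p\,s^2}+\frac{z_2}{b\sqrt p\,s^2},$$
where $z_1,z_2$ are the noise vectors of the two hops. If $ps^2\ge1$, each mean square error is at most $(1-r^2)^2+3/(ps^2)$. This is at most $4/(ps^2)$ for large $J$, since $r\to1$ and $p$ does not depend on $J$. The scheme thus has rate at least
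$$(1-\epsilon)(1-2\epsilon)\,\frac q{q+1}\cdot\frac12\log^+\frac{ps^2}4\tag{2}$$
per flow.

*Step 2: General gains.* Take a new large $J$ and let $r^{2J}=1/\Gamma$. Choose integers $0\le j_{vu}\le J$ with $r^2\le g_{vu}r^{2j_{vu}}\le1$. Draw $H$ from the true law, and let $A(z)$ have entries $H_{vu}z^{j_{vu}}$. For $|z|=1$, $A(z)$ has the true law.

Lemma 5 creates a batch of slots, each of which has independent Rayleigh entries with gains in $[r^2,1]$. The number of slots shrinks by the factor $q/(q+1)$, and the noise variance becomes $\Gamma^q$. As $J\to\infty$ with $n$ fixed, the law of each new channel matrix tends in total variation to that of a standard matrix.

Run the scheme of Step 1, with $P_1=P/(4\Gamma^q)$, on many independent batches, as described at the end of Appendix B. The result is a block scheme for the true network with power less than $P$. Its rate is arbitrarily close to $q/(q+1)$ times (2). Now
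$$\log\frac{ps^2}4=\Lambda-q\log(\Gamma\Gamma_1)-\log(32e^2\Lambda^3).$$
Lemma 3 therefore gives
$$R^\star(\pi)\ge\frac\Lambda2-C\Big(\frac\Lambda q+q\log(\Gamma\Lambda)\Big).$$
If $\log(\Gamma\Lambda)\le\Lambda$, take $q=\lceil\sqrt{\Lambda/\log(\Gamma\Lambda)}\,\rceil$. Otherwise the lower bound of the theorem is trivial. ∎

## VI. The Capacity Region of Dense Networks

We next allow arbitrary traffic and widely varying gains. Each node $u$ has a message for every nonempty set $D$ of other nodes, with rate $R_{u,D}$. Let $\mathcal C$ be the capacity region, and define
$$\mathcal B=\Big\{R\ge0:\ \sum_DR_{u,D}\le1\ \ \forall u,\quad\sum_{u}\sum_{D\ni v}R_{u,D}\le1\ \ \forall v\Big\}.$$

**Theorem 3.** *Let $n\ge4$, with Rayleigh or phase fading and gains in $[g_{\min},g_{\max}]$. Then*
$$c\log(1+ng_{\min}P)\,\mathcal B\ \subseteq\ \mathcal C\ \subseteq\ \big(1+\log(1+n^2g_{\max}P)\big)\,\mathcal B.$$
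*The innerbound is achieved with half duplex nodes.*

Place the nodes anywhere in the unit square, with minimum distance at least $n^{-2}$, gains $(\text{distance})^{-\alpha}$ and fixed $P$. Both scale factors are then of order $\log n$, so the theorem determines $\mathcal C$ within a factor independent of $n$. Independent uniform positions have this separation with probability tending to one. In particular, every pairing in the random dense network has $T(\pi)=\Theta(n\log n)$.

The innerbound rests on the following lemma.

**Lemma 6.** *Consider disjoint groups of nodes, each of size at least $N\ge4$, such that all gains within a group are at least $g$. Any collection of flows within the groups is achievable with half duplex nodes if each node sends and receives total rates of at most $c\log(1+NgP)$.*

*Proof.* Put $S=NgP$. It suffices to treat $S\ge S_0$ for a large constant $S_0$. For smaller $S$, operate a fraction $S/S_0$ of the time at power $PS_0/S$.

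A doubly substochastic matrix is a convex combination of partial permutation matrices. By time sharing, as in [10], it suffices to serve a partial permutation at rate $c\log(1+S)$.

In a group of size $N'$, put $m=\lfloor N'/4\rfloor\ge N'/7$ and divide the flows into seven batches of at most $m$. Each batch leaves $2m$ nodes free to act as relays. We serve one batch from every group at once. We describe a full batch, since omitting streams only reduces powers and errors.

*Choice of channels.* For each group, independently take $F,G$ from Lemma 2. Put $\beta=3\ln S$ and $\gamma=4g/\beta$. Under Rayleigh fading let $\hat F=F$ and $\hat G=G$. Under phase fading, obtain $\hat F,\hat G$ by replacing every entry of squared modulus above $\beta$ with zero.

Each hop takes two slots. Transmitters repeat their signals, and receivers add their two observations. Consider a link of the first hop that corresponds to the entry $f$ of $F$. We choose its two coefficients $h_\pm$ so that $h_++h_-=\sqrt\gamma\,\hat f$:

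- Under Rayleigh fading, $h_\pm=\frac12\sqrt\gamma f\pm w$, with independent $w\sim\mathcal{CN}(0,g_{vu}-\gamma/4)$.
- Under phase fading, $h_\pm=\sqrt{g_{vu}}\,e^{i(\arg f\pm\phi)}$, where $2\sqrt{g_{vu}}\cos\phi=\sqrt\gamma\,|\hat f|$. This is possible because $\gamma|\hat f|^2\le4g$.

On every other link take $h_-=-h_+$, as in [4]. This removes all interference between groups. In each slot the entries are independent and have the correct laws. The second hop is constructed in the same way from $G$.

*Rate.* Put $\sigma=m\gamma P/2\ge2S/(21\ln S)$. After normalizing the noise, the relays hold $\sqrt{\sigma/m}\,\hat Fx+z$. They forward this multiplied by $\sqrt{P/(1+\sigma)}$. After scaling, the destinations hold
$$\frac\lambda m x+\frac{\hat G\hat F-GF}m\,x+\frac{\hat Gz}{\sqrt{m\sigma}}+\frac{\sqrt{1+\sigma}}\sigma\,z'.$$
Let $e_k$ be the total variance of the last three terms at destination $k$, given the channels. By the symmetry in Lemma 2, and since $\sigma\ge1$,
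$$\mathbb Ee_k\le m^{-3}\,\mathbb E\|\hat G\hat F-GF\|_{\mathrm F}^2+4/\sigma.$$

Suppose $A$ has size $m\times2m$ or $2m\times m$ and i.i.d. circularly symmetric entries distributed as $a$. In the expansion of $\mathbb E\operatorname{tr}(AA^*)^2$, only terms with a repeated row or column index survive. Hence $\mathbb E\operatorname{tr}(AA^*)^2\le6m^3\mathbb E|a|^4$. For two such matrices $A,B$, however dependent, the Cauchy–Schwarz inequality gives
$$\mathbb E\|AB\|_{\mathrm F}^2=\mathbb E\operatorname{tr}(A^*ABB^*)\le6m^3\sqrt{\mathbb E|a|^4\,\mathbb E|b|^4}.$$
Apply this to the two terms of $\hat G\hat F-GF=(\hat G-G)\hat F+G(\hat F-F)$. We have $\mathbb E|\hat f|^4\le\mathbb E|f|^4=2$ and
$$\mathbb E|\hat f-f|^4\le(\beta^2+2\beta+2)e^{-\beta}\le C/S^2.$$
It follows that $\mathbb Ee_k\le C(\ln S)/S$.

Multiplying by $m/\lambda$ gives an estimate with mean square error $D_k=(m/\lambda)^2e_k$. By Lemma 1,
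$$\mathbb E\log(1/D_k)\ge-2\log12-\log\mathbb Ee_k\ge\tfrac12\log(1+S)$$
once $S_0$ is large. The scheme has four slots, and no node transmits and listens in the same slot. Lemma 3 completes the proof. ∎

*Proof of Theorem 3.* Forward each message along a path through its destinations, decoding at each one. For $R\in\mathcal B$, every node then receives rate at most $1$ and sends rate at most $2$. Lemma 6 with a single group gives the innerbound.

For the outerbound, apply the cut-set bound [18] to the cuts into and out of a single node. The channel across either cut is a vector with squared norm $ng_{\max}\xi$, where $\mathbb E\xi\le1$. It is equivalent to a channel with one output, and the total input power is at most $nP$. By (1) and $1+xy\le(1+x)(1+y)$, the cut carries at most
$$\log(1+n^2g_{\max}P)+\mathbb E\log(1+\xi).$$
The last term is at most $1$. ∎

## VII. The Throughput of Extended Networks

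Place $n=\ell^2\ge4$ nodes in an $\ell\times\ell$ square, with gains $(\text{distance})^{-\alpha}$ and power $P\ge1$. The placement is *regular* if each unit cell contains one node and all distances are at least $1/2$. A pairing is *crossing* if at least $n/8$ flows go from the left half to the right half. For regular or independent uniform positions, a random pairing is crossing with probability tending to one.

For $\alpha\ge2$ with $\alpha\ne3$, define
$$\Psi^\star=\begin{cases}n\log(1+Pn^{1-\alpha/2}),&P\ge n^{\alpha/2-1},\\[2pt]Pn^{2-\alpha/2},&P<n^{\alpha/2-1},\ \alpha<3,\\[2pt]\sqrt n\,P^{1/(\alpha-2)},&P<n^{\alpha/2-1},\ \alpha>3.\end{cases}$$

**Theorem 4.** *Under Rayleigh or phase fading, the following hold.*

1. *For a regular placement, every pairing has $T(\pi)\ge c\Psi^\star$, and every crossing pairing has $T(\pi)\le C\Psi^\star$.*
2. *In the first two cases of $\Psi^\star$, the lower bound holds for every placement.*
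3. *For independent uniform positions and any $\delta>0$, with probability at least $1-\delta$ every crossing pairing has $T(\pi)\le C\Psi^\star/\delta$.*

The proof is in Appendix C. At fixed power, the random extended network thus has throughput of exact order $n^{2-\alpha/2}$, in probability, for $2\le\alpha<3$. For $\alpha>3$ the outerbound is $\mathcal O(\sqrt n)$, the order of the multihop rate in [6]. At $\alpha=3$ our proof for regular placements leaves a factor $\mathcal O(\log^2n)$.

## VIII. Conclusion

For fully connected Rayleigh networks with links of comparable strength, the factor of one half found in [1] governs the capacity itself, uniformly in the size of the network. Single antenna nodes that cooperate only over the air obtain half the MIMO rate, including its array gain. The same mechanism gives constant factor characterizations of dense and extended networks with path loss.

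These results assume independent fading on all links and global channel knowledge, and state matching incurs very long delays. Independence is also a physical restriction, since it requires an area that is large on the scale of the wavelength [19]. We have not treated constant channels. We have also not determined the leading constant under unbounded path loss or the exact order at $\alpha=3$. It would be interesting to know whether the gap in Theorem 2 can be made constant for bounded $\Gamma$.

## Appendix A. Proof of Lemma 1

For part 1 we follow the method of [20]. Put $a=p-m$. The unordered eigenvalues of $F^*F$ have the Wishart density
$$\frac1{Z_{m,a}}\prod_{i<j}(x_i-x_j)^2\prod_ix_i^ae^{-x_i},\qquad Z_{m,a}=\prod_{j=1}^mj!\,(a+j-1)!.$$
When $x$ is the least eigenvalue, $(x_i-x)^2\le x_i^2$. Hence the density of $\lambda$ is at most $mx^aZ_{m-1,a+2}/Z_{m,a}$. Integration gives
$$\Pr(\lambda\le x)\le\frac{p!}{(m-1)!}\,\frac{x^{a+1}}{((a+1)!)^2}.$$
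Now use $p!/(m-1)!\le((p+m)/2)^{a+1}$ and $(a+1)!\ge((a+1)/e)^{a+1}$.

If $p=2m$, the bound is at most $(x/x_0)^{m+1}$, where $x_0=(m+1)^2/(12m)$. Therefore
$$\mathbb E\ln\lambda\ge\ln x_0-\frac1{m+1}\ge\ln\frac m{12}.$$

For part 2, write $F=(F_1+iF_2)/\sqrt2$ with $F_1,F_2$ real standard Gaussian matrices. Then $\|F\|^2\le\|F_1\|^2+\|F_2\|^2$. Each norm has mean at most $\sqrt p+\sqrt m$ [21, Theorem 7.3.1]. Its variance is at most $1$ by the Gaussian Poincaré inequality.

For part 3, $|\det A|^2$ is the product of the squared distances of each row from the span of the earlier rows. Given the earlier rows, the $j$th factor stochastically dominates a Gamma variable of shape $m-j+1$. Writing $\psi$ for the digamma function,
$$\mathbb E\ln|\det A|^2\ge\sum_{j=1}^m\psi(j)=m\big(\psi(m+1)-1\big)\ge m(\ln m-1).\qquad∎$$

## Appendix B. Proof of Lemma 3

Fix $B,\epsilon>0$. Call $\omega$ *bounded* if all its channel entries and coefficients have modulus at most $B$. Powers and mean square errors are polynomials in the real and imaginary parts of these numbers. Hence there is $\eta>0$ such that, for bounded $\omega$, changing each channel matrix by at most $\eta$ changes every power and error by at most $\epsilon$. Partition the matrices with entries bounded by $B$ into finitely many cells of diameter at most $\eta$.

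Using common randomness, draw independent copies $\omega_1,\dots,\omega_M$. Use $L$ consecutive phases of $M$ slots each. In a slot of phase $l$, the nodes observe the cell of the current channel. They execute step $l$ for the first bounded copy that has completed exactly $l-1$ steps and has $H_l(\omega_j)$ in that cell. If there is no such copy, they stay silent. This rule is causal.

In phase $l$, the number of slots in a given cell and the number of copies with $H_l(\omega_j)$ in that cell have the same expectation. By the law of large numbers, all but an expected $o(M)$ of the bounded copies are completed. No step is executed twice, so each average power exceeds that of the scheme by at most $\epsilon$.

A $\mathcal{CN}(0,1)$ symbol and an estimate with mean square error $D$ have mutual information at least $\log^+(1/D)$. These lower bounds add over independent symbols. Thus, conditioned on the channels and the copies, each symbol of the scheme contributes at least
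$$\frac1L\,\mathbb E\Big[\mathbf 1\{\omega\text{ bounded}\}\log^+\frac1{D(\omega)+\epsilon}\Big]-o(1)$$
to the mutual information per slot between its source and destination.

Repeating the $LM$ slots independently gives a memoryless channel for each flow. Gaussian random codes, with the other flows treated as noise, achieve these mutual informations simultaneously. Let $M\to\infty$, then $\epsilon\to0$, then $B\to\infty$. Monotone convergence proves the lemma. ∎

Section V uses two further properties of this procedure. First, the slots may come in i.i.d. finite batches whose channels are known in advance and whose inputs must be chosen together. We used only the law of large numbers, and the inputs in a phase depend only on observations from earlier phases. Second, if each slot has a law within total variation $\delta$ of the intended law, then at most a further fraction $L\delta$ of the copies is lost. For fixed $B$ and $\epsilon$, the resulting loss in rate vanishes with $\delta$.

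## Appendix C. Proof of Theorem 4

For $d>0$ put
$$\Psi(d)=\ell d\log(1+Pd^{2-\alpha}).$$
Let $d_\star=\ell$ if $\alpha<3$, and $d_\star=\min(\ell,P^{1/(\alpha-2)})$ if $\alpha>3$. Then $\Psi(d_\star)$ and $\Psi^\star$ agree within a constant factor. We use repeatedly that
$$\log(1+tx)\le\max(1,t)\log(1+x).\tag{3}$$

If $\alpha<3$, then (3) gives $\Psi(d)\le(d/\ell)^{3-\alpha}\Psi(\ell)$ for $d\le\ell$. If $\alpha>3$, then $Pd_\star^{2-\alpha}\ge1$, and so for $d\le d_\star$,
$$\Psi(d)\le\frac d{d_\star}\Big(1+(\alpha-2)\log\frac{d_\star}d\Big)\Psi(d_\star).$$
If also $d_\star<\ell$, then $\Psi(d)\le2(d/d_\star)^{3-\alpha}\Psi(d_\star)$ for $d\ge d_\star$. In all cases $\Psi(d)\le2\Psi(\ell)$ for $\ell\le d\le2\ell$. Summing over all $d=2^k\le2\ell$ with $k\in\mathbb Z$, we conclude that
$$\Big(\sum_d\sqrt{\Psi(d)}\Big)^2\le C\Psi^\star.\tag{4}$$
In particular $\ell\le\Psi(1)\le C\Psi^\star$.

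### A. Achievability

In the first two cases of $\Psi^\star$, apply Theorem 3 with $g_{\min}=(2n)^{-\alpha/2}$. This proves part 2.

In the third case we combine cooperation with multihop routing, as in [11]. Let the placement be regular and put $L=\max(2,\lfloor d_\star\rfloor)$. Divide each side into $\lfloor\ell/L\rfloor$ intervals with integer lengths in $[L,2L)$. This divides the square into cells with at least $L^2$ nodes each.

Split every flow, of rate $R$, equally among all cells as intermediate points. Route each part along a row and then a column to its intermediate cell. From there, route it along a column and then a row to the destination. In each cell visited, spread it evenly over the nodes.

Each of these four segments brings total rate at most $2L\ell R$ to a given cell. Including its own traffic, each node therefore sends and receives at most $9\ell R/L$.

Every hop lies within one cell or two adjacent cells. These groups can be arranged in five families, with the groups of each family disjoint. Each group has diameter at most $5L$. By Lemma 6 and time sharing, it suffices that
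$$9\ell R/L\le\frac c5\log\big(1+L^2(5L)^{-\alpha}P\big).$$
Since $L$ is within a factor $2$ of $d_\star$, inequality (3) gives $T(\pi)\ge c\Psi(L)\ge c\Psi^\star$.

### B. Converse

We bound the cut from the left half to the right half. For each $d=2^k\le2\ell$, divide the square into at most $3\ell/d$ horizontal strips of height at most $2d$. A *block* $B$ consists of the crossing links that have length in $[d,2d)$ and end in a given strip. Their endpoints lie in a fixed $4d\times6d$ rectangle. Let $N_B$ be the number of nodes in that rectangle. For both kinds of placement,
$$\mathbb E\big[N_B^2\,\mathbf 1\{N_B\ge2\}\big]\le Cd^4.\tag{5}$$
For regular placements this follows from the separation. For random placements it follows from $\mathbb E[N_B(N_B-1)]\le(24d^2)^2$.

Choose weights $\nu_d$ proportional to $\sqrt{\Psi(d)}$, with sum $1$. Write the noise at each receiver as a sum of independent parts of variances $\nu_d$. Give the right half the output of every block separately, with its part of the noise. These outputs determine the original ones once the inputs of the right half and the unused noise parts are known. The cut-set bound is therefore at most the sum over blocks of the time averaged bound (1). Blocks with $N_B\le1$ contribute nothing.

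Fix a block at scale $d$, with matrix $H_B$ and $N=N_B\ge2$. A real $N\times N$ matrix with independent centered entries of bounded subgaussian norm has norm at most $C(\sqrt N+u)$ with probability at least $1-2e^{-u^2}$ [21, Theorem 4.4.5]. Apply this to the real and imaginary parts of $d^{\alpha/2}H_B$, padded with zeros. For a suitable constant $C_0$, we can write
$$\|H_B\|^2=C_0Nd^{-\alpha}\xi,\qquad\Pr(\xi>y)\le4e^{-Ny}\quad(y\ge1).$$
Thus $N\,\mathbb E\log^+\xi\le C$.

The inputs of the block have average total power at most $NP$. Use $\log(1+\xi x)\le\log(1+x)+\log^+\xi$ and Jensen's inequality in (1). The block contributes at most
$$N\log\Big(1+\frac{C_0Nd^{-\alpha}P}{\nu_d}\Big)+C\ \le\ \frac{N+C_0N^2/d^2}{\nu_d}\,\log(1+Pd^{2-\alpha})+C,$$
where we used (3).

By (5), $\mathbb E[N_B\mathbf 1\{N_B\ge2\}]\le Cd^2$ and $\Pr(N_B\ge2)\le C\min(1,d^4)$. Summing over blocks and using (4), the expectation of the cut-set bound over the placement is at most
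$$C\sum_d\frac{\Psi(d)}{\nu_d}+C\ell\sum_d\frac{\min(1,d^4)}d\ \le\ C\Big(\sum_d\sqrt{\Psi(d)}\Big)^2+C\ell\ \le\ C\Psi^\star.$$
A crossing pairing sends at least $T(\pi)/8$ over this cut. This proves the upper bound in part 1, and Markov's inequality gives part 3. ∎

## References

[1] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008; arXiv:0707.0323.

[2] A. Høst-Madsen and A. Nosratinia, "The multiplexing gain of wireless networks," *Proc. IEEE ISIT*, 2005.

[3] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] B. Nazer, M. Gastpar, S. A. Jafar and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[5] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

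[6] M. Franceschetti, O. Dousse, D. N. C. Tse and P. Thiran, "Closing the gap in the capacity of wireless networks via percolation theory," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[7] A. Özgür, O. Lévêque and D. N. C. Tse, "Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[8] J. Ghaderi, L.-L. Xie and X. Shen, "Hierarchical cooperation in ad hoc networks: Optimal clustering and achievable throughput," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[9] A. Özgür and D. N. C. Tse, "Achieving linear scaling with interference alignment," *Proc. IEEE ISIT*, 2009.

[10] U. Niesen, "Interference alignment in dense wireless networks," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[11] A. Özgür, R. Johari, D. N. C. Tse and O. Lévêque, "Information-theoretic operating regimes of large wireless networks," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

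[12] B. Rankov and A. Wittneben, "Spectral efficient protocols for half-duplex fading relay channels," *IEEE J. Sel. Areas Commun.*, vol. 25, 2007.

[13] V. I. Morgenshtern and H. Bölcskei, "Crystallization in large wireless networks," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[14] I. Shomorony and A. S. Avestimehr, "Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[15] S.-W. Jeon, S.-Y. Chung and S. A. Jafar, "Degrees of freedom region of a class of multisource Gaussian relay networks," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[16] S.-W. Jeon, C.-Y. Wang and M. Gastpar, "Approximate ergodic capacity of a class of fading two-hop networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[17] U. Niesen, B. Nazer and P. Whiting, "Computation alignment: Capacity approximation without noise accumulation," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

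[18] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[19] M. Franceschetti, M. D. Migliore and P. Minero, "The capacity of wireless networks: Information-theoretic and physical limits," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[20] Z. Chen and J. J. Dongarra, "Condition numbers of Gaussian random matrices," *SIAM J. Matrix Anal. Appl.*, vol. 27, 2005.

[21] R. Vershynin, *High-Dimensional Probability*. Cambridge University Press, 2018.
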